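\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
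\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf Lieb--Thirring inequalities for the non-real spectrum\\[2mm]
of differential operators with indefinite weights}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
By a classical theorem of Pontryagin type, the negative spectrum of a selfadjoint operator limits the number of non-real eigenvalues of an associated operator in a Krein space. We prove a comparison principle which also limits their size: products of non-real eigenvalues are dominated by products of negative eigenvalues of a selfadjoint operator. For Sturm--Liouville and elliptic operators with indefinite weights this gives Lieb--Thirring inequalities for the moduli of the non-real eigenvalues, in every dimension and for every positive exponent allowed in the selfadjoint case. For Schr\"odinger expressions on $\R^n$ and bounded, boundedly invertible weights, these inequalities hold if and only if the weight is para-accretive. The sum of the imaginary parts is controlled by the size of the set where the weight changes sign, without any decay of the potential.
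\end{abstract}

\noindent{\it Keywords:} Krein space, non-real spectrum, indefinite weight, Lieb--Thirring inequality, para-accretive function, Sturm--Liouville operator, elliptic operator

\smallskip
\noindent{\it MSC 2020:} 47B50, 35P15, 34B24, 34L15, 47A75

\section{Introduction}

This paper concerns the eigenvalue problem
\[
\ell f=\la wf,\qquad \ell=-\operatorname{div}a\nabla+q,
\]
on an open set $\Omega\subset\R^n$, $n\ge1$. The expression $\ell$ is uniformly elliptic, the potential $q=q_+-q_-$ is real, and the real weight $w$ satisfies $w,w^{-1}\in L^\infty$. If $T$ is the Dirichlet realization of $\ell$ in $L^2(\Omega)$, then
\[
A=\frac1w\,T
\]
is selfadjoint with respect to the inner product $[f,g]=\int wf\ol g$. When $w$ takes both signs and $T$ has negative spectrum, $A$ may have non-real spectrum.

If the negative spectrum of $T$ consists of $\kappa$ eigenvalues, then $A$ has at most $\kappa$ eigenvalues in the upper half-plane; this goes back to Pontryagin, see \cite{Bog,CL}. For $\kappa=\infty$ the non-real eigenvalues can accumulate \cite{LS}. Zettl conjectured that their size is related to the lower bound of $T$ \cite[Remark 11.4.1]{Z}. The first explicit estimates are due to Behrndt, Philipp and Trunk \cite{BPT}. For $\sgn(x)(-d^2/dx^2+q)$ they enclose the non-real spectrum in a set of size proportional to $\|q\|_\infty$. For elliptic operators their enclosure contains a resolvent integral, which is finite under a condition on the critical point $\infty$ but is not estimated. Later work treats regular Sturm--Liouville problems \cite{BCPQ,QC}, singular problems with unbounded potentials \cite{BST18,BST19,CI}, and relatively bounded perturbations \cite{P}; a recent account is \cite{BPT26}. These results locate one spectral point at a time, and the bounds expressed in terms of the coefficients are one-dimensional. They leave open how the non-real eigenvalues as a whole are related to the negative spectrum, and which weights admit such bounds when $n\ge2$.

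We answer both questions. Write $-e_1(S)\le-e_2(S)\le\dots$ for the negative min-max values of a semibounded operator $S$. Suppose that $w$ is para-accretive in the sense of David, Journ\'e and Semmes \cite{DJS}, that is, every cube $Q$ contains a cube $Q'$ with $|\int_{Q'}w|\ge\delta|Q|$. Our main estimate says that any $k$ eigenvalues of $A$ in the upper half-plane satisfy
\begin{equation}\label{e:main}
|\la_1\cdots\la_k|\le C^k\,e_1(T-q_-)\cdots e_k(T-q_-),
\end{equation}
where $C$ does not depend on $k$, $q$ or $\Omega$. Real eigenvalues of the wrong sign type may be included as well. Hence selfadjoint bounds on sums of powers of eigenvalues carry over to $A$. In particular,
\begin{equation}\label{e:LTintro}
\sum_{\Im\la>0}|\la|^\gamma\le C\int_\Omega q_-^{\gamma+n/2}\,dx
\end{equation}
for $\gamma\ge\frac12$ if $n=1$ and for $\gamma>0$ if $n\ge2$. The sum contains no factor that vanishes near the essential spectrum, although the latter may be the whole real line. For Schr\"odinger operators with complex potentials such a bound fails even for one eigenvalue if $n\ge2$ and $\gamma>\frac12$ \cite{BC}.

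The assumption on the weight is the right one. For $\ell=-\Delta+q$ on $\R^n$ we show that para-accretivity is necessary for \eqref{e:LTintro}, and also for an enclosure linear in $\|q\|_\infty$ of the kind found in \cite{BPT} (Theorem \ref{t:iff}). Concerning Zettl's conjecture, we obtain $|\la|^2\le C\|q_-\|_\infty|\min\sigma(T)|$. The power of $\min\sigma(T)$ is optimal here, and no bound in terms of $\min\sigma(T)$ alone exists. Finally, the imaginary parts obey an estimate in which the volume integral in \eqref{e:LTintro} is replaced by the size of the interface (Theorem \ref{t:im}).

The proof of \eqref{e:main} is abstract and is given in Section \ref{s:abs}. The product $\la_1\cdots\la_k$ is the determinant of $A$ on a subspace where the form of $T$ is non-positive. We compute this determinant with a triangular system of test vectors, each adapted to its own energy scale. Some ingredients have a history. Exterior powers were used by Weyl \cite{Wey} to compare eigenvalues with singular values, and antisymmetric products were used in \cite{FLLS} for complex potentials. Testing a single eigenfunction against a regularized sign of $w$ is the method of \cite{BCPQ,BST19}. Condition (A2) below is a relative of Volkmer's inequality \cite{V}. The applications follow in Section \ref{s:app}. We do not claim that the numerical constants are optimal.

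\medskip\noindent
\textbf{Notation:} $\C^+$ is the open upper half-plane, $\ol\C=\C\cup\{\infty\}$, and $K_r=\{\la\in\C:|\la|\le r\}$. Forms are linear in the first argument, and $\ft[f]=\ft[f,f]$. For a form $\ft$ which is bounded below we put
\[
e_j(\ft)=\max\Big\{0,\ \sup_{\dim L=j}\ \min_{f\in L,\ \|f\|=1}\big(-\ft[f]\big)\Big\},
\]
where $L$ runs through the subspaces of $\dom\ft$. If $\ft$ is the form of $T$, we also write $e_j(T)$. Cubes have sides parallel to the axes.

\section{Exceptional eigenvalues of selfadjoint operators in Krein spaces}\label{s:pre}

Let $G$ be a bounded and boundedly invertible selfadjoint operator in a Hilbert space $(\cH,(\cdot,\cdot))$. Then $[\cdot,\cdot]=(G\cdot,\cdot)$ turns $\cH$ into a Krein space. Let $T$ be selfadjoint and bounded below in $(\cH,(\cdot,\cdot))$, with closed form $\ft$ and form domain $\cD$. The operator $A=G^{-1}T$ is selfadjoint in the Krein space, and
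\begin{equation}\label{e:form}
[Af,h]=\ft[f,h],\qquad f\in\dom A,\ h\in\cD.
\end{equation}

A real point $\la\in\sigma(A)$ is of {\it positive type} if $\liminf\,[f_l,f_l]>0$ for all sequences of unit vectors with $(A-\la)f_l\to0$. {\it Negative type} is defined by $\limsup\,[f_l,f_l]<0$. Consider the two properties
\begin{itemize}
\item[(a)] $\sigma(A)\setminus\R\subset K_r$, the spectral points in $(r,\infty)$ are of positive type, and those in $(-\infty,-r)$ are of negative type;
\item[(b)] $\|(A-\la)^{-1}\|\le C|\Im\la|^{-1}$ for all non-real $\la$ of large modulus.
\end{itemize}
By \cite[Theorem 2.6]{BPT}, they imply that $A$ is {\it non-negative over} $\ol\C\setminus K_r$ in the sense of that paper, and such non-negativity implies (a). Nothing else about this notion will be used.

The root spaces $\cL_\la=\bigcup_m\ker(A-\la)^m$ satisfy
\begin{equation}\label{e:orth}
[\cL_\la,\cL_{\la'}]=\{0\}\quad\text{if }\la\ne\ol{\la'},
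\end{equation}
see \cite[Chapter II]{Bog}. It is natural to treat the non-real eigenvalues together with the real eigenvalues whose sign type is not that of a non-negative operator.

\begin{definition}
For $\la\in(\C^+\cup\R)\setminus\{0\}$ let $\kappa(\la)$ be the supremum of the dimensions of the finite-dimensional $A$-invariant subspaces of $\cL_\la$ on which $\ft\le0$. We call $\la$ an {\it exceptional eigenvalue} if $\kappa(\la)>0$. In a {\it list of exceptional eigenvalues} each $\la$ may occur up to $\kappa(\la)$ times, and $\sum_{\rm exc}$ denotes summation with the multiplicities $\kappa(\la)$.
\end{definition}

By \eqref{e:form} and \eqref{e:orth}, every eigenvalue in $\C^+$ is exceptional, and $\kappa(\la)$ is its algebraic multiplicity. A real eigenvalue $\la\ne0$ is exceptional if $\la[f,f]\le0$ for some eigenvector $f$. Root spaces at distinct points of $\C^+\cup\R$ are $\ft$-orthogonal, and a finite-dimensional invariant subspace contains invariant subspaces of every smaller dimension. Thus for every list $\la_1,\dots,\la_k$ of exceptional eigenvalues there is a $k$-dimensional subspace $\cN\subset\dom A$ such that
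\begin{equation}\label{e:N}
A\cN\subset\cN,\qquad \ft\le0\text{ on }\cN,\qquad A|\cN\text{ has the eigenvalues }\la_1,\dots,\la_k .
\end{equation}

\section{A comparison principle for exceptional eigenvalues}\label{s:abs}

We keep the setting of Section \ref{s:pre} and prove two abstract theorems. The first bounds products of exceptional eigenvalues. The second deals with the rest of the spectrum.

\subsection{Two comparison results}

Let $\fs$ be a non-negative form on $\cD$, and let $c\ge1$ and $M>0$ be constants with the following properties.
\begin{itemize}
\item[(A1)] $|\ft[f]|\le\fs[f]$ for $f\in\cD$, and the form $c\ft-\fs$ is bounded below.
\item[(A2)] For every $g\in\cD$ with $\|g\|=1$ there is $h\in\cD$ with
\[
[g,h]=1,\qquad\|h\|\le M,\qquad\fs[h]\le M^2\fs[g].
\]
\end{itemize}
The vector $h$ need not depend linearly on $g$. We set
\[
\mu_j=e_j(c\ft-\fs),\qquad\mu_\infty=\lim_{j\to\infty}\mu_j .
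\]

\begin{theorem}\label{t:1}
Assume {\rm(A1)} and {\rm(A2)}. Then every list $\la_1,\dots,\la_k$ of exceptional eigenvalues of $A$ satisfies
\begin{equation}\label{e:prod1}
\prod_{j=1}^k|\la_j|\le\prod_{j=1}^kM\mu_j
\end{equation}
and
\begin{equation}\label{e:prod2}
\prod_{j=1}^k|\la_j|^2\le\prod_{j=1}^k4M^2\mu_1\,e_j(T).
\end{equation}
Moreover, for every $\gamma>0$,
\begin{equation}\label{e:sum}
\sum\nolimits_{\rm exc}|\la|^\gamma\le M^\gamma\sum_j\mu_j^\gamma .
\end{equation}
\end{theorem}

\begin{theorem}\label{t:2}
Assume {\rm(A1)} and {\rm(A2)}. Then $A$ is non-negative over $\ol\C\setminus K_r$ for every $r\ge M\mu_1$. The non-real spectrum of $A$ outside $K_{M\mu_\infty}$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{theorem}

The products in \eqref{e:prod1} cannot be replaced by a term-by-term comparison.

\begin{example}
Let $k\ge5$ and $t>1$. On $\C^k$, with standard basis $u_1,\dots,u_k$, define $Bu_1=tu_2$, $Bu_j=u_{j+1}$ for $1<j<k$, and $Bu_k=iu_1$. In $\C^k\oplus\C^k$ take
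\[
G=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad
T=\begin{pmatrix}0&B^*\\B&0\end{pmatrix},\qquad
A=\begin{pmatrix}B&0\\0&B^*\end{pmatrix}.
\]
Let $\fs$ be the form of $D\oplus D$, where $D=\operatorname{diag}(t,t,1,\dots,1)$. Then (A1) and (A2) hold with $c=M=1$ and $h=Gg$, and $\mu_5\le2$. But $A$ has $k$ eigenvalues of modulus $t^{1/k}$ in $\C^+$.
\end{example}

Before turning to the proofs we apply Theorem \ref{t:1} to additive perturbations. The operators $A_0$ of \cite[Theorem 3.1]{BPT} satisfy the assumption below, with $\tau$ at most the constant $\tau_0$ of that theorem. General non-selfadjoint theory \cite{H} bounds the imaginary parts for $\gamma\ge1$; here the moduli are bounded for all $\gamma>0$.

\begin{corollary}
Let $G$ be a fundamental symmetry. Let $A_0$ be a non-negative operator in $(\cH,[\cdot,\cdot])$ which commutes with a fundamental symmetry $\wt J$, and put $\tau=\|\wt J\|$. If $V$ is compact and selfadjoint in $(\cH,[\cdot,\cdot])$, with singular values $s_j(V)$, then the exceptional eigenvalues of $A_0+V$ satisfy
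\[
\sum\nolimits_{\rm exc}|\la|^\gamma\le2(3\tau)^\gamma\sum_js_j(V)^\gamma,\qquad\gamma>0 .
\]
\end{corollary}

\begin{proof}
We pass to the scalar product $[\wt J\cdot,\cdot]=(G\wt J\cdot,\cdot)$. Since $\tau^{-1}\le G\wt J\le\tau$, the singular values of $V$ grow at most by the factor $\tau$. The new Gram operator is $\wt J$, and $T=T_0+\wt JV$, where $T_0=\wt JA_0\ge0$ commutes with $\wt J$. Put $R=|\wt JV|$ and let $\fs$ be the form of $T_0+R+\wt JR\wt J$. Then (A1) and (A2) hold with $c=M=1$ and $h=\wt Jg$. As $\fs-\ft$ is dominated by $2R+\wt JR\wt J$, the min-max principle gives $\mu_{2j}\le\mu_{2j-1}\le3\tau s_j(V)$. Now apply \eqref{e:sum}.
\end{proof}

\subsection{Two auxiliary lemmas}

The first lemma is a Cauchy--Schwarz inequality for determinants.

\begin{lemma}\label{l:cs}
Let $\fp$ be a non-negative form on $\cD$ with $|\ft[f]|\le\fp[f]$ for all $f\in\cD$. Then for $g_1,\dots,g_k,h_1,\dots,h_k\in\cD$,
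\[
\big|\det(\ft[g_i,h_j])\big|^2\le\det(\fp[g_i,g_j])\,\det(\fp[h_i,h_j]).
\]
\end{lemma}

\begin{proof}
Let $X$ be the span of the given vectors. Adding $\eps\|\cdot\|^2$ to $\fp$ and letting $\eps\to0$ afterwards, we may assume that $\fp$ is a scalar product on $X$. Then $\ft=\fp[B\cdot,\cdot]$ on $X$ with a $\fp$-selfadjoint contraction $B$. Its $k$-th exterior power is again a contraction, and $\det(\ft[g_i,h_j])$ is the scalar product of $Bg_1\wedge\dots\wedge Bg_k$ and $h_1\wedge\dots\wedge h_k$.
\end{proof}

The second lemma makes up for the lack of linearity in (A2).

\begin{lemma}\label{l:tri}
Assume {\rm(A2)}. Let $\cN\subset\cD$ have dimension $k$, and let $\sigma_1\le\dots\le\sigma_k$ be the eigenvalues of the form $\fs$ on $(\cN,(\cdot,\cdot))$. Then there are a basis $g_1,\dots,g_k$ of $\cN$ consisting of unit vectors, and vectors $h_1,\dots,h_k\in\cD$, such that
\[
\det([g_i,h_j])=1,\qquad\fs[g_i]\le\sigma_i,\qquad\fs[h_i]\le M^2\sigma_i,\qquad\|h_i\|\le M .
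\]
\end{lemma}

\begin{proof}
Suppose that $g_j,h_j$ have been chosen for $j<i$. The first $i$ eigenvectors of $\fs$ on $\cN$ span an $i$-dimensional space. It contains a unit vector $g_i$ satisfying the $i-1$ linear conditions $[g_i,h_j]=0$, $j<i$, and we have $\fs[g_i]\le\sigma_i$. Choose $h_i$ for $g_i$ according to (A2). The matrix $([g_i,h_j])$ is triangular with ones on the diagonal. In particular, the $g_i$ are linearly independent.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

Choose $\cN$ as in \eqref{e:N}, and then $\sigma_i,g_i,h_i$ as in Lemma \ref{l:tri}. For a unit vector $f$ in the span of the last $j$ eigenvectors of $\fs$ on $\cN$ we have $\fs[f]-c\ft[f]\ge\fs[f]\ge\sigma_{k+1-j}$. Hence
\begin{equation}\label{e:sigma}
\sigma_{k+1-j}\le\mu_j,\qquad j=1,\dots,k .
\end{equation}
Expanding $Ag_i$ in the basis $g_1,\dots,g_k$ and using \eqref{e:form}, we find
\[
\det(\ft[g_i,h_j])=\det([Ag_i,h_j])=\det(A|\cN)\,\det([g_i,h_j])=\la_1\cdots\la_k .
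\]
Therefore, for every form $\fp$ as in Lemma \ref{l:cs},
\begin{equation}\label{e:key}
\prod_{j=1}^k|\la_j|^2\le\det(\fp[g_i,g_j])\,\det(\fp[h_i,h_j]).
\end{equation}

First take $\fp=\fs$. By Hadamard's inequality the right-hand side of \eqref{e:key} is at most $\prod_i\fs[g_i]\fs[h_i]\le\prod_iM^2\sigma_i^2$. Together with \eqref{e:sigma} this proves \eqref{e:prod1}.

Next take the form of $|T|$, that is, $\fp=\ft+2(T_-\cdot,\cdot)$, where $T_-\ge0$ is the bounded negative part of $T$. On $\cN$ we have $\fp\le2(T_-\cdot,\cdot)$. So the $j$-th largest eigenvalue of $\fp$ on $\cN$ is at most $2e_j(T)$. The Gram determinant of the unit vectors $g_i$ is at most one, and we obtain
\[
\det(\fp[g_i,g_j])\le\prod_{j=1}^k2e_j(T).
\]
From $\fs-c\ft\ge-(1+c)\ft$ it follows that $2e_1(T)\le\mu_1$. Thus
\[
\fp[h_i]\le\fs[h_i]+2e_1(T)\|h_i\|^2\le2M^2\mu_1,
\]
and \eqref{e:prod2} follows from \eqref{e:key} and Hadamard's inequality.

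Finally, order a given list by decreasing modulus. Inequality \eqref{e:prod1} applies to each initial segment. By Weyl's lemma \cite{Wey}, if two decreasing positive sequences satisfy $x_1\cdots x_l\le y_1\cdots y_l$ for all $l\le k$, then $\sum_{j\le k}x_j^\gamma\le\sum_{j\le k}y_j^\gamma$ for all $\gamma>0$. Taking the supremum over all lists gives \eqref{e:sum}.\qed

\subsection{Proof of Theorem \ref{t:2}}

Put $\fb=\fs-c\ft$, so that $\fb[f]\le\mu_1\|f\|^2$. Let $f\in\dom A$ be a unit vector, let $u=(A-\la)f$, and choose $h$ for $f$ according to (A2). Then $\la=\ft[f,h]-[u,h]$. Lemma \ref{l:cs} with $k=1$ gives $|\ft[f,h]|\le M\fs[f]$, and so
\begin{equation}\label{e:one}
|\la|\le M\fb[f]+Mc\,\ft[f]+M\|G\|\|u\|,\qquad\ft[f]=\la[f,f]+[u,f].
\end{equation}
Let $\la$ be real with $|\la|>M\mu_1$. Then \eqref{e:one} shows that $\liminf\la[f_l,f_l]>0$ for all unit vectors $f_l$ with $(A-\la)f_l\to0$. This is the required sign type.

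Now let $\la$ be non-real. Multiplying the identity in \eqref{e:one} by $\ol\la$ and taking imaginary parts, we get
\begin{equation}\label{e:t}
|\ft[f]|\le\frac{|\la|}{|\Im\la|}\,\|G\|\|u\|,
\end{equation}
and hence
\begin{equation}\label{e:res}
|\la|-M\fb[f]\le M(c+1)\|G\|\,\frac{|\la|}{|\Im\la|}\,\|(A-\la)f\|.
\end{equation}
For $|\la|>M\mu_1$ both $A-\la$ and $A-\ol\la$ are therefore bounded below. Since $\ran(A-\la)^{[\perp]}=\ker(A-\ol\la)$, we conclude that $\la\in\rho(A)$. Estimate \eqref{e:res} also yields property (b) of Section \ref{s:pre}. This proves the first assertion.

Let $\la$ be non-real with $|\la|>M\mu_\infty$, and suppose that there are unit vectors $f_l$, tending weakly to zero, with $(A-\la)f_l\to0$. By \eqref{e:t} they are bounded in the form norm, so they tend weakly to zero in $\cD$ as well. The form $\fb$ is continuous on $\cD$ by (A1), and $\liminf\fb[f_l]\ge|\la|/M$ by \eqref{e:res}. For each $j$ we can therefore select $j$ members of the sequence, with arbitrarily large indices, whose mutual products in $(\cdot,\cdot)$ and in $\fb$ are as small as we like. It follows that $\mu_j\ge|\la|/M$ for all $j$, a contradiction.

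Thus $A-\la$ has closed range and finite-dimensional kernel. The same holds for $\ol\la$, so $A-\la$ is Fredholm. Both components of $\C\setminus(\R\cup K_{M\mu_\infty})$ meet $\rho(A)$, and the second assertion follows from \cite[Section IV.5.6]{K}.\qed

\section{Applications to differential operators}\label{s:app}

Let $\Omega\subset\R^n$ be open, and let $a$ be a measurable real symmetric matrix function with $\alpha\le a\le\beta$, where $\alpha>0$. The real weight $w$ is assumed to be defined on all of $\R^n$, with $w,w^{-1}\in L^\infty(\R^n)$. We call an exponent $\gamma$ {\it admissible} if
\[
\gamma\ge\tfrac12\ \text{ for }n=1,\qquad\gamma>0\ \text{ for }n\ge2 .
\]
For admissible $\gamma$ and $0\le V\in L^{\gamma+n/2}(\R^n)$ the Lieb--Thirring inequality \cite{LT,Wei} states that
\begin{equation}\label{e:LT}
\sum_je_j(-\Delta-V)^\gamma\le L_{\gamma,n}\int_{\R^n}V^{\gamma+n/2}\,dx,
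\end{equation}
and $L_{1/2,1}=\frac12$ by \cite{HLT}.

By a {\it potential} we mean a real function $q$ with $q_+\in L^1_{\rm loc}(\Omega)$ and $q_-\in L^{\gamma+n/2}(\Omega)+L^\infty(\Omega)$ for some admissible $\gamma$. Then $q_-$ is form bounded with relative bound zero, and
\[
\ft[f]=\int_\Omega\big(a\nabla f\cdot\ol{\nabla f}+q|f|^2\big)\,dx,\qquad
\cD=\big\{f\in H^1_0(\Omega):q_+^{1/2}f\in L^2(\Omega)\big\},
\]
is the closed form of a semibounded selfadjoint operator $T$ in $L^2(\Omega)$. We take for $G$ the multiplication by $w$, so that $A=w^{-1}T$, and we put
\begin{equation}\label{e:s}
\fs[f]=\int_\Omega\big(a\nabla f\cdot\ol{\nabla f}+|q||f|^2\big)\,dx=\ft[f]+2\int_\Omega q_-|f|^2\,dx .
\end{equation}
Condition (A1) holds for every $c\ge1$. The results of Section \ref{s:abs} now read as follows.

\begin{proposition}\label{p:all}
Suppose that the form \eqref{e:s} satisfies {\rm(A2)}, and let $\la_1,\dots,\la_k$ be any list of exceptional eigenvalues of $A$.
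\begin{itemize}
\item[\rm(i)] For every $\eps>0$,
\[
\prod_{j=1}^k|\la_j|\le\Big(\frac{2M}\eps\Big)^k\prod_{j=1}^ke_j(T-\eps q_-).
\]
\item[\rm(ii)] If $\gamma$ is admissible and $q_-\in L^{\gamma+n/2}(\Omega)$, then the non-real spectrum of $A$ consists of isolated eigenvalues of finite algebraic multiplicity, and
\[
\sum\nolimits_{\rm exc}|\la|^\gamma\le(4M)^\gamma\Big(\frac2\alpha\Big)^{n/2}L_{\gamma,n}\int_\Omega q_-^{\gamma+n/2}\,dx .
\]
\item[\rm(iii)] If $q_-$ is bounded, then $A$ is non-negative over $\ol\C\setminus K_r$ for $r\ge2M\|q_-\|_\infty$, and
\[
\prod_{j=1}^k|\la_j|^2\le\prod_{j=1}^k8M^2\|q_-\|_\infty\,e_j(T).
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $c=1+2/\eps$ we have $\mu_j=\frac2\eps e_j(T-\eps q_-)$, which gives (i). For (ii) take $\eps=1$. After extension by zero, the form of $T-q_-$ dominates that of $-\alpha\Delta-2q_-$ on $\R^n$. So \eqref{e:LT} bounds $\sum_j\mu_j^\gamma$, and in particular $\mu_\infty=0$. Now use \eqref{e:sum} and Theorem \ref{t:2}. For (iii) take $c=1$, so that $\mu_1\le2\|q_-\|_\infty$, and use Theorem \ref{t:2} and \eqref{e:prod2}.
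\end{proof}

It remains to verify (A2) with a constant that is independent of $q$. We shall always take $h$ to be a bounded function times $g$, so that the potential term in $\fs[h]$ causes no difficulty.

\subsection{Sturm--Liouville and Schr\"odinger operators with a flat interface}

We begin with the operator $\sgn(x_n)(-\Delta+q)$. For $n=1$ and $\Omega=\R$ this is the Sturm--Liouville operator studied in \cite{BPT,BST18,CI}.

\begin{theorem}\label{t:sgn}
Let $a=I$ and $w(x)=\sgn(x_n)$. Then the conclusions of Proposition \ref{p:all} hold with $M=4$ for every potential. In particular, for $n=1$ and $\Omega=\R$,
\[
\sum\nolimits_{\rm exc}|\la|^{1/2}\le2\sqrt2\int_\R q_-\,dx .
\]
\end{theorem}

\begin{proof}
Let $g\in\cD$ be a unit vector, extended by zero, and put $\nu=\|\nabla g\|>0$. Let $F(s)$ be the integral of $|g|^2$ over the hyperplane $x_n=s$; for $n=1$ this means $F=|g|^2$. Then $F\in W^{1,1}(\R)$ and $F\le\frac12\|F'\|_1\le\nu$. Put $r=1/(4\nu)$ and $\chi(x)=\max\{-1,\min\{1,x_n/r\}\}$. We have
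\[
\theta:=[g,\chi g]=1-\int_{-r}^r\Big(1-\frac{|s|}r\Big)F(s)\,ds\ge1-r\nu=\frac34
\]
and
\[
\|\nabla(\chi g)\|^2=\int\chi^2|\nabla g|^2\,dx+\frac1{r^2}\int_{-r}^r(sF(s))'\,ds\le\nu^2+\frac{2\nu}r=9\nu^2 .
\]
Thus $h=\chi g/\theta$ satisfies $[g,h]=1$, $|h|\le\frac43|g|$ and $\|\nabla h\|\le4\nu$. This is (A2) with $M=4$.
\end{proof}

By Proposition \ref{p:all}(iii), each non-real eigenvalue satisfies $|\la|^2\le128\|q_-\|_\infty|\min\sigma(T)|$. The next example, which uses eigencurves as in \cite{BV}, shows that the dependence on $\min\sigma(T)$ cannot be improved.

\begin{example}
Let $\Omega=\R$, $w=\sgn$ and $H=-d^2/dx^2+1-2\cosh^{-2}x$. The spectrum of $H$ is $\{0\}\cup[1,\infty)$, and $0$ is a simple eigenvalue with an even normalized eigenfunction $\varphi$. For small $\la$ the operator $H-\la w$ has one eigenvalue $z(\la)$ near $0$. The function $z$ is holomorphic and real on the real axis. It is even, by the reflection $x\mapsto-x$. Since $w\varphi\perp\varphi$, perturbation theory gives
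\[
z(\la)=-b\la^2+O(\la^4),\qquad b=(H^{-1}w\varphi,w\varphi)>0,
\]
where the inverse is taken on $\{\varphi\}^\perp$. For small $\eta>0$ the number $\eps=z(i\eta)$ is therefore positive. The operators $T=H-\eps$ have uniformly bounded potentials and $\min\sigma(T)=-\eps$, while $A$ has the eigenvalue $i\eta$ with $\eta^2\sim\eps/b$.

Replacing $q(x)$ by $\eps^{-1}q(\eps^{-1/2}x)$, we obtain bounded potentials with $\min\sigma(T)=-1$ and eigenvalues $i\eta/\eps\to\infty$. So $\min\sigma(T)$ alone does not bound the non-real spectrum.
\end{example}

\subsection{Elliptic operators with para-accretive weights}

The following notion comes from the theory of singular integrals \cite{DJS}.

\begin{definition}\label{d:pa}
The weight $w$ is {\it para-accretive} if there is $\delta>0$ such that every cube $Q\subset\R^n$ contains a cube $Q'$ with $|\int_{Q'}w\,dx|\ge\delta|Q|$.
\end{definition}

This holds if every cube contains a cube of comparable size on which $w$ has one sign. So $w$ may change sign along a Lipschitz graph, a compact Lipschitz hypersurface or a von Koch curve, and no regularity of $|w|$ is needed. A periodic weight with mean zero is not para-accretive.

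\begin{theorem}\label{t:pa}
Let $w$ be para-accretive. Then the conclusions of Proposition \ref{p:all} hold for every $\Omega$ and every potential, with a constant $M$ that depends only on $n$, $\delta$, $\|w\|_\infty$ and $\beta/\alpha$.
\end{theorem}

\begin{proof}
Let $g\in\cD$ be a unit vector, extended by zero. Put $\nu=\|\nabla g\|$, $b=\|w\|_\infty\ge\delta$ and $\vartheta=\delta/(4nb)$. Tile $\R^n$ with cubes $Q$ of side length $r$, to be fixed below. For each $Q$ choose $Q'$ as in Definition \ref{d:pa} and set
\[
\phi_Q(x)=\min\big\{1,\ \dist(x,\R^n\setminus Q')/(\vartheta r)\big\}.
\]
The part of $Q'$ where $\phi_Q\ne1$ has measure at most $2n\vartheta r^n$. Hence $|\int w\phi_Q|\ge\delta r^n/2$. The real Lipschitz function
\[
\chi=\sum_Q\frac{r^n}{\int w\phi_Q}\,\phi_Q
\]
satisfies $|\chi|\le2/\delta$ and $|\nabla\chi|\le2/(\delta\vartheta r)$. Moreover, $w\chi-1$ is bounded by $3b/\delta$ and has mean zero on each $Q$. Let $F=|g|^2$, and let $F_Q$ be its mean over $Q$. Since $\|\nabla F\|_1\le2\nu$, the Poincar\'e inequality in $L^1(Q)$ gives, with a constant $C_n\ge1$,
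\[
\big|[g,\chi g]-1\big|=\Big|\sum_Q\int_Q(w\chi-1)(F-F_Q)\,dx\Big|\le\frac{6C_nb}\delta\,r\nu .
\]
Choose $r=\delta/(12C_nb\nu)$. Then $[g,\chi g]\ge\frac12$, and $h=\chi g/[g,\chi g]\in\cD$ satisfies
\[
[g,h]=1,\qquad|h|\le\frac4\delta\,|g|,\qquad
\|\nabla h\|\le\frac4\delta\Big(1+\frac{12C_nb}{\delta\vartheta}\Big)\|\nabla g\| .
\]
These inequalities imply (A2).
\end{proof}

\begin{remark}
For $w=1$ the exceptional eigenvalues are the negative eigenvalues of $T$, so Proposition \ref{p:all}(ii) cannot hold for further positive exponents. If the condition in Definition \ref{d:pa} holds only for cubes of side length at most one, the same proof works with $\fs+\|\cdot\|^2$ in place of $\fs$ and $\nu=(1+\|\nabla g\|^2)^{1/2}$. Theorems \ref{t:1} and \ref{t:2} then hold with $\mu_j+1$ in place of $\mu_j$.
\end{remark}

Our next result needs no decay of $q$. It shows that the total imaginary part of the eigenvalues is governed by the interface.

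\begin{theorem}\label{t:im}
Let $w$ be para-accretive, and let $\Gamma\subset\R^n$ be a non-empty closed set such that $w$ has constant sign on each component of $\R^n\setminus\Gamma$. If $q\ge-E$ with $E>0$, then the eigenvalues of $A$ in $\C^+$, counted with algebraic multiplicity, satisfy
\[
\sum\Im\la\le C\,E^{1+n/2}\,\big|\{x\in\R^n:\dist(x,\Gamma)<E^{-1/2}\}\big| .
\]
The constant $C$ depends only on $n$, $\delta$, $\alpha$, $\beta$, $\|w\|_\infty$ and $\|w^{-1}\|_\infty$.
\end{theorem}

For $n=1$ and $w=\sgn$ this reads $\sum\Im\la\le C\|q_-\|_\infty$. Thus the bound $|\Im\la|\le2\|q\|_\infty$ of \cite[Theorem 4.2]{BPT} remains true, with another constant, for the sum over all eigenvalues. For a compact smooth hypersurface $\Gamma$ the right-hand side is $O(E^{(n+1)/2})$ as $E\to\infty$.

\begin{proof}
By a dilation we may assume $E=1$. Let $\cN$ be as in \eqref{e:N} for a finite list of eigenvalues in $\C^+$. Put $d=\dist(\cdot,\Gamma)$ and $U=\{x\in\Omega:d(x)<1\}$. The proof has two steps.

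\smallskip\noindent{\it 1. Pointwise bounds on $\cN$.}
By \eqref{e:s}, $\fs[f]\le2\|f\|^2$ on $\cN$. For $0\ne f\in\cN$ apply (A2) to $g=Af/\|Af\|\in\cN$. This gives
\begin{equation}\label{e:norm}
\|Af\|=\ft[f,h]\le M\fs[f]^{1/2}\fs[g]^{1/2}\le2M\|f\| .
\end{equation}
The form of $T+1$ is a Dirichlet form which dominates $\alpha\|\nabla f\|^2$. Nash's inequality therefore yields
\[
\|e^{-t(T+1)}\|_{L^p\to L^{\wt p}}\le C\,t^{-\frac n2(1/p-1/\wt p)},\qquad1\le p\le\wt p\le\infty,
\]
see \cite[Chapter 2]{D}. Hence $(T+2)^{-1}$ maps $L^p$ to $L^{\wt p}$ with norm at most $C$ if $1/p-1/\wt p=1/(2n)$. For $f\in\cN$ we have $f=(T+2)^{-1}(wAf+2f)$ and $Af\in\cN$. Starting from $p=2$ and using \eqref{e:norm}, we reach $\|f\|_\infty\le C\|f\|$ on $\cN$ after $n$ steps.

Let $f_1,\dots,f_k$ be a basis of $\cN$ which is orthonormal for $\langle f,g\rangle=\int|w|f\ol g$. We apply the last bound to $f=\sum\xi_jf_j$ and to $Af$, where $\xi$ runs through a countable dense subset of the unit sphere of $\C^k$. The result is
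\begin{equation}\label{e:dens}
\sum_{j=1}^k\big(|f_j(x)|^2+|Af_j(x)|^2\big)\le C\quad\text{for a.e. }x\in\Omega .
\end{equation}

\smallskip\noindent{\it 2. Localization of the trace.}
Let $f\in\cN$ and $\zeta=\max\{0,\min\{1,2-2d\}\}$. From $q\ge-1$ and the identity
\[
\ft[\zeta f]=\Re\,[Af,\zeta^2f]+\int(a\nabla\zeta\cdot\nabla\zeta)\,|f|^2\,dx
\]
we obtain
\begin{equation}\label{e:cacc}
\int_{\{d<1/2\}}|\nabla f|^2\,dx\le C\int_U\big(|f|^2+|Af|^2\big)\,dx .
\end{equation}
By the assumption on $\Gamma$, the function $\psi=\sgn(w)\min\{1,2d\}$ is Lipschitz with constant $2$. Since $|w|=w\psi+|w|(1-|\psi|)$ and $[Af,\psi f]=\ft[f,\psi f]$,
\[
\Im\langle Af,f\rangle=\Im\int(a\nabla f\cdot\nabla\psi)\,\ol f\,dx+\Im\int|w|(1-|\psi|)\,Af\,\ol f\,dx .
\]
Both integrands vanish a.e.\ outside $\{d<1/2\}$. So \eqref{e:cacc} gives $\Im\langle Af,f\rangle\le C\int_U(|f|^2+|Af|^2)\,dx$. By \eqref{e:dens},
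\[
\sum_{j=1}^k\Im\la_j=\Im\operatorname{tr}(A|\cN)=\sum_{j=1}^k\Im\langle Af_j,f_j\rangle\le C|U| .\qedhere
\]
\end{proof}

\subsection{Necessity of para-accretivity}

We finally determine the weights for which bounds of the above kind exist.

\begin{theorem}\label{t:iff}
Let $w$ be real with $w,w^{-1}\in L^\infty(\R^n)$, and consider the operators $A=w^{-1}(-\Delta+q)$ in $L^2(\R^n)$. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] The weight $w$ is para-accretive.
\item[\rm(ii)] There is $C$ such that for every bounded potential $A$ is non-negative over $\ol\C\setminus K_r$ with $r=C\|q\|_\infty$.
\item[\rm(iii)] There is $C$ such that for every potential the non-real eigenvalues of $A$ satisfy $|\la|\le C\|q_-\|_\infty$.
\item[\rm(iv)] For some admissible $\gamma$ there is $C$ such that \eqref{e:LTintro} holds for every potential.
\end{itemize}
In this case {\rm(iv)} holds for every admissible $\gamma$.
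\end{theorem}

If (i) fails, then suitable rescalings of $w$ tend weakly to zero. That alone produces large exceptional eigenvalues, but they may be real. To obtain non-real ones we need rescalings whose Gaussian mean vanishes exactly. For $v\in L^\infty(\R^n)$, $x\in\R^n$ and $t>0$ put
\[
v_{x,t}(y)=v(x+2\sqrt t\,y),\qquad m(v)=\pi^{-n/2}\int_{\R^n}v(y)e^{-|y|^2}\,dy .
\]
Note that $m(v_{x,t})=(e^{t\Delta}v)(x)$ and $v_{0,1/4}=v$.

\begin{lemma}\label{l:zero}
If $w$ is not para-accretive, then the set $\cO=\{w_{x,t}:x\in\R^n,\ t>0\}$ contains a sequence $(w_l)$ such that $m(w_l)=0$ and $w_l\to0$ in the weak$^*$ topology of $L^\infty(\R^n)$.
\end{lemma}

\begin{proof}
The real functions $v$ with $\|v\|_\infty\le\|w\|_\infty$ form a compact metric space in the weak$^*$ topology. Let $N(v)$ be the distance from $v$ to $0$. The functional $m$ and the map $(v,x,t)\mapsto v_{x,t}$ are continuous, and $\cO$ is invariant under rescaling.

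By assumption there are cubes $Q_l$ with $|\int_{Q'}w|\le l^{-2n}|Q_l|$ for all cubes $Q'\subset Q_l$. Rescale $Q_l$ to the cube of side length $l$ centered at $0$. The integrals of the rescaled weights over any fixed cube then tend to zero. Hence
\begin{equation}\label{e:inf}
\inf\{N(v):v\in\cO\}=0 .
\end{equation}

Suppose that the lemma is false. Then there is $\eta>0$ with $m(v)\ne0$ for all $v\in\cO$ satisfying $N(v)<\eta$. Fix a compact ball $P\subset\R^n\times(0,\infty)$ with center $(0,\frac14)$. By continuity there is $\eta'\in(0,\eta)$ such that $N(v)\le\eta'$ implies $N(v_{x,t})<\eta$ for $(x,t)\in P$. So for $v\in\cO$ with $N(v)\le\eta'$ the function $(e^{t\Delta}v)(x)$ has constant sign on $P$.

We claim that for some $\eps>0$,
\begin{equation}\label{e:gap}
|m(v)|>\eps\quad\text{for all }v\in\cO\text{ with }N(v)=\eta' .
\end{equation}
Otherwise a passage to the limit gives a function $v$ with $N(v)=\eta'$ for which $(e^{t\Delta}v)(x)$ does not change sign on $P$ and vanishes at the center. By the strong maximum principle, $e^{\Delta/4}v$ vanishes near $x=0$. Being real analytic, it vanishes identically, and the Fourier transform shows that $v=0$. This contradicts $N(v)=\eta'$ and proves the claim.

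Decrease $\eps$ so that $\eps<\operatorname{ess\,inf}|w|$, put $W(x,t)=(e^{t\Delta}w)(x)$, and define
\[
u(x,t)=\begin{cases}(\eps-|W(x,t)|)_+&\text{if }N(w_{x,t})<\eta',\\0&\text{otherwise.}\end{cases}
\]
This bounded function is continuous by \eqref{e:gap}, and it is not identically zero by \eqref{e:inf}. Where $u>0$ we have $W\ne0$, so $u$ solves the heat equation there. For $s>0$, the difference $u(\cdot,t)-e^{(t-s)\Delta}u(\cdot,s)$ is bounded and continuous for $t\ge s$, vanishes at $t=s$, and solves the heat equation wherever it is positive. By the maximum principle,
\[
u(\cdot,t)\le e^{(t-s)\Delta}u(\cdot,s),\qquad t>s .
\]
As $s\to0$ we have $W(\cdot,s)\to w$ and hence $u(\cdot,s)\to0$ almost everywhere. Dominated convergence gives $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
By Theorem \ref{t:pa}, (i) implies (ii), (iii), and (iv) for every admissible $\gamma$. Assume that (i) fails, and let $(w_l)$ be as in Lemma \ref{l:zero}. Each of (ii)--(iv) is invariant under translations and dilations. If one of them held for $w$, it would therefore hold for all $w_l$ with the same constant. We exclude this in two steps.

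\smallskip\noindent{\it 1. Failure of {\rm(ii)}.}
Let $q=1-s\mathbf 1_{\{|x|<1\}}$, with $s$ slightly larger than the value at which the lowest eigenvalue of $T$ passes through zero. Then $0\in\rho(T)$, and $T$ has exactly one negative eigenvalue $-e$, with normalized eigenfunction $\varphi$. The space $(H^1(\R^n),\ft)$ is a Pontryagin space with one negative square, and $T^{-1}w_l$ is bounded, injective and selfadjoint in it. By Pontryagin's theorem \cite[Chapter IX]{Bog}, such an operator has an eigenvector $f_l$ with $\ft[f_l]\le0$. Thus $Tf_l=\la_lw_lf_l$ for some $\la_l\ne0$.

Normalize $f_l$ by $\||T|^{1/2}f_l\|=1$. Then $(f_l)$ is bounded in $H^1(\R^n)$, and $1=\ft[f_l]+2e|(f_l,\varphi)|^2$. It follows that
\[
\sqrt{e/2}\le|(Tf_l,\varphi)|=|\la_l|\,|(f_l,w_l\varphi)|\le C|\la_l|\,\|w_l\varphi\|_{H^{-1}} .
\]
The functions $w_l\varphi$ tend weakly to zero in $L^2(\R^n)$ and are dominated by $\|w\|_\infty|\varphi|$. By Rellich's theorem they tend to zero in $H^{-1}(\R^n)$. Hence $|\la_l|\to\infty$. On the other hand, $\ft[f_l]\le0$ and property (a) of Section \ref{s:pre} would force $\la_l\in K_r$ with a fixed $r$. So (ii) fails.

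\smallskip\noindent{\it 2. Failure of {\rm(iii)} and {\rm(iv)}.}
The operator $H=-\Delta+|x|^2-n$ has compact resolvent and the eigenvalues $0,2,4,\dots$. The eigenvalue $0$ is simple, with normalized eigenfunction $\varphi=\pi^{-n/4}e^{-|x|^2/2}$. By compactness,
\[
\eps_l:=\big\|(H+1)^{-1/2}w_l(H+1)^{-1/2}\big\|\to0 .
\]
For $|z|=1$ we have $\|(H+1)(H-z)^{-1}\|\le3$. So $H-\la w_l$ has no eigenvalue on the unit circle as long as $3\eps_l|\la|<1$. For these $\la$ it has exactly one eigenvalue $z_l(\la)$ in the unit disc. This eigenvalue is simple, holomorphic in $\la$, and real for real $\la$; see \cite[Chapter VII]{K}. Moreover,
\[
z_l(0)=0,\qquad z_l'(0)=-(w_l\varphi,\varphi)=-m(w_l)=0 .
\]
Thus $z_l(\la)=\sum_{j\ge2}c_j\la^j$ with real coefficients. With $R_l=1/(4\eps_l)$ we get
\[
\int_0^\pi\Im z_l(R_le^{i\theta})\,\sin\theta\,d\theta
=\sum_{j\ge2}c_jR_l^j\int_0^\pi\sin(j\theta)\sin\theta\,d\theta=0 .
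\]
Consequently there is $\theta_l\in(0,\pi)$ such that $z_l$ is real at $\la_l=R_le^{i\theta_l}$. The real potential $q_l=|x|^2-n-z_l(\la_l)$ satisfies
\[
(q_l)_-\le(n+1-|x|^2)_+,
\]
and $\la_l$ is a non-real eigenvalue of $w_l^{-1}(-\Delta+q_l)$. Since $|\la_l|\to\infty$, both (iii) and (iv) fail.
\end{proof}

\end{document}
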